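\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathfrak o}
\renewcommand{\k}{\Bbbk}
\renewcommand{\phi}{\varphi}
\newcommand{\germ}{\mathfrak}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pind}{i}
\DeclareMathOperator{\pres}{r}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Mackey formula for $\Sp_4$ over a ring of length two]{A direct proof of the Mackey formula for $\Sp_4$ \\ over a ring of length two}
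\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harish-Chandra induction, Mackey formula, symplectic groups over finite rings}
\subjclass[2010]{Primary 20C15; Secondary 20C33, 20G25, 22E50.}

\begin{document}

\begin{abstract}
Crisp, Meir and Onn extended Harish-Chandra induction and restriction to matrix groups over finite rings. They proved that their functors satisfy the Mackey formula for the Siegel Levi subgroup of $\Sp_4$ over a local ring of length two and odd residue characteristic. We give a short proof of this theorem by writing down the isomorphism: it is multiplication on both sides by one idempotent of the group algebra. Injectivity follows from a comparison of supports, and holds over every finite commutative ring. Surjectivity follows from the Bruhat decomposition and a calculation with three root subgroups. The proof needs neither the Mackey formula over the residue field nor a classification of adjoint orbits and their centralisers.
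\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}

For a reductive group over a finite field, the Mackey formula expresses the composite of Harish-Chandra induction and restriction as a sum over double cosets in the Weyl group \cite[Theorem 5.1]{DM}. Over a finite local ring a parabolic subgroup has more double cosets than the Weyl group can account for, and the formula fails for ordinary parabolic induction. Building on work of Dat \cite{Dat}, Crisp, Meir and Onn \cite{CMO1} introduced smaller functors, and showed that these restore the formula for the Siegel Levi subgroup of $\Sp_4$ over a ring of length two. The purpose of this paper is to prove their theorem by a direct calculation in the group algebra.

The functors are defined as follows. For a subgroup $H$ of a finite group $G$, let $e_H=|H|^{-1}\sum_{h\in H}h\in\C[G]$, and let $\Rep(H)$ be the category of complex representations of $H$. Subgroups $U$, $L$, $V$ of $G$, with $L$ normalising $U$ and $V$, determine functors
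\[
\pind_{U,V}=\C[G]e_Ue_V\otimes_{\C[L]}(-)
\qquad\text{and}\qquad
\pres_{U,V}=e_Ue_V\C[G]\otimes_{\C[G]}(-)
\]
between $\Rep(L)$ and $\Rep(G)$.

\subsection{Description of the results}

Let $R$ be a nonzero finite commutative ring, and put
\[
s=\left[\begin{smallmatrix} 0&0&-1&0\\ 0&0&0&-1\\ 1&0&0&0\\ 0&1&0&0\end{smallmatrix}\right],\qquad
w=\left[\begin{smallmatrix} 0&0&-1&0\\ 0&1&0&0\\ 1&0&0&0\\ 0&0&0&1\end{smallmatrix}\right],\qquad
G=\Sp_4(R)=\{g\in\GL_4(R)\mid g^{\tp}sg=s\}.
\]
In terms of $2\times2$ blocks, let
\[
L=\{\diag(a,a^{-\tp})\mid a\in\GL_2(R)\},\qquad
U=\left\{\left[\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right]\mid m=m^{\tp}\right\},\qquad
V=U^{\tp},\qquad P=LU.
\]
Let $D$, $U'$ and $V'$ be the subgroups of $L$ in which $a$ is diagonal, upper unitriangular and lower unitriangular, respectively. We write $\pind_L^G$, $\pres^G_L$ for the functors attached to $(U,L,V)$ in $G$, and $\pind_D^L$, $\pres^L_D$ for those attached to $(U',D,V')$ in $L$. The functors $\pind_L^L$ and $\pres^L_L$ are the identity, and $\Ad_g$ is conjugation of representations by $g$.

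Let $\O$ be a compact discrete valuation ring with uniformiser $\pi$, whose residue field $\k$ has odd characteristic, and let $\O_2=\O/\pi^2\O$.

\begin{theorem}[{\cite[Theorem 5.1]{CMO1}}]\label{thm:Mackey}
If $R=\O_2$ then, as functors on $\Rep(L)$,
\[
\pres^G_L\pind_L^G\ \cong\bigoplus_{g\in W_L\backslash W_G/W_L}\pind_{gLg^{-1}\cap L}^L\,\Ad_g\,\pres^L_{L\cap g^{-1}Lg}
\ =\ \id\oplus\pind_D^L\Ad_w\pres^L_D\oplus\Ad_s .
\]
\end{theorem}

Here $W_G$ and $W_L$ are the Weyl groups of $\Sp_4$ and $\GL_2$, of orders eight and two, and the double cosets are represented by $1$, $w$ and $s$; cf.\ \cite[Remarks 5.2]{CMO1}.

We shall prove a more explicit statement. Throughout the paper we write
\[
p=e_U,\qquad q=e_V,\qquad m_1=p,\qquad m_w=e_{U'}\,pwp\,e_{U'},\qquad m_s=psp,
\]
and we let $\mathcal M_n$ be the $\C[L]$-subbimodule of $\C[G]$ generated by $m_n$. The idempotents $p$ and $q$ commute with $\C[L]$.

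\begin{theorem}\label{thm:Phi}
The map of $\C[L]$-bimodules
\[
\Phi:\mathcal M_1\oplus\mathcal M_w\oplus\mathcal M_s\longrightarrow qp\,\C[G]\,pq,\qquad
(a_1,a_w,a_s)\longmapsto q(a_1+a_w+a_s)q
\]
is injective for every $R$, and is bijective for $R=\O_2$.
\end{theorem}

In Section \ref{sec:notation} we check that the source and target of $\Phi$ represent the two sides of the Mackey formula. Thus Theorem \ref{thm:Phi} implies Theorem \ref{thm:Mackey}. It also shows that over every finite commutative ring, $\id\oplus\pind_D^L\Ad_w\pres^L_D\oplus\Ad_s$ is a direct summand of $\pres^G_L\pind_L^G$. We make no claim about surjectivity over other rings.

Injectivity is proved in Section \ref{sec:injective}, by pairing with three test elements whose supports are triangular with respect to $P$, $PwP$ and $PsP$. The test element for $PwP$ is found by multiplying the idempotents of the root subgroups in order, once around the root system. Surjectivity is proved in Section \ref{sec:surjective}. There the Bruhat decomposition gives generators for the target of $\Phi$, indexed by elements of $\germ{sp}_4(\k)$. A nonzero generator from the middle cell either has a diagonalisable index, and then it comes from $\mathcal M_w$, or has a nonzero nilpotent index, and then an identity in $\SL_2$ shows that it comes from $\mathcal M_1$.

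\subsection{Related work}

The only earlier proof of Theorem \ref{thm:Mackey} known to us is the original one. It first establishes that the functors are compatible with Clifford theory and with the orbit method \cite[Sections 3 and 4]{CMO1}. An extension theorem of Singla \cite{Singla} is then used to pass to ordinary representations of centralisers in $\Sp_4(\k)$. Finally the centralisers are computed, and the formula verified, for each of nine types of adjoint orbit, with the help of a theorem of Howlett and Lehrer \cite{HL} and the Mackey formula for finite reductive groups. None of these results is used below. Beyond elementary facts about group algebras, we quote only the Bruhat decomposition of $\Sp_4(\k)$.

Several ideas do come from \cite{CMO1}. Lemma \ref{lem:swap} is a form of \cite[Theorem 2.15(1)]{CMO1}, which goes back to Dat. We parametrise the characters of the congruence subgroup as is done there, and Lemma \ref{lem:support} is an abelian version of a calculation in \cite[Section 3.2]{CMO1}. The commutation of two root subgroups at the end of our proof is also what settles the nilpotent orbit in \cite{CMO1} (Case 4B).

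The closest precedent for our method is the later paper \cite{CMO2}, which proves the Mackey formula for the diagonal torus of $\GL_n(R)$ by means of an explicit bimodule map. From it we take the idea of proving independence by orthogonality and supports. We also borrow its technique of regrouping products of idempotents, which appears earlier in \cite{Dat}. What has to be added for the Siegel Levi subgroup is the treatment of the element $w$, which does not normalise $L$. A formula for parahoric induction in $\SL_2$ was obtained by Crisp \cite{Crisp}. The formula for general Levi subgroups of $\GL_n(\O)$ is conjectured, and proved in part, in \cite{CMO3}.

\section{Notation and basic properties}\label{sec:notation}

In this section we fix coordinates on $G$ and translate Theorem \ref{thm:Mackey} into a statement about bimodules. The ring $R$ is arbitrary until Section \ref{sec:surjective}.

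\subsection{Group algebras}

For a finite group $\Gamma$ we view elements of $\C[\Gamma]$ as functions on $\Gamma$. We use the inner product for which $\Gamma$ is an orthonormal basis, and the conjugate-linear involution given by $g^*=g^{-1}$. Every right ideal $I$ of $\C[\Gamma]$ is generated by an idempotent, so for every left ideal $J$ we have
\begin{equation}\label{eq:ideals}
I\otimes_{\C[\Gamma]}J\cong IJ=I\cap J .
\end{equation}

\begin{lemma}\label{lem:swap}
If $e,f\in\C[\Gamma]$ are self-adjoint idempotents, then left multiplication by $f$ is a bijection $ef\,\C[\Gamma]\to fe\,\C[\Gamma]$. In particular, $fe\in fef\,\C[\Gamma]$.
\end{lemma}

\begin{proof}
The map is injective because $\|efa\|^2=\langle fefa,a\rangle$. By symmetry there is an injection in the opposite direction, so the two spaces have the same dimension.
\end{proof}

\subsection{Root subgroups}

We number the eight roots $\alpha_i$ of $\Sp_4$ cyclically, with indices modulo $8$. The table gives the value of $\alpha_i$ on $h=\diag(h_1,h_2,-h_1,-h_2)$, and a root vector $\xi_i$ in terms of the matrix units $E_{jk}$:
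\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
\alpha_i(h)&2h_1&h_1+h_2&2h_2&h_2-h_1\\
\xi_i&E_{13}&E_{14}+E_{23}&E_{24}&E_{21}-E_{34}
\end{array}
\qquad\quad \alpha_{i+4}=-\alpha_i,\quad \xi_{i+4}=\xi_i^{\tp}.
\]
Put $x_i(t)=1+t\xi_i$, $X_i=\{x_i(t)\mid t\in R\}$ and $e_i=e_{X_i}$. Then
\[
U=X_1X_2X_3,\qquad V'=X_4,\qquad V=X_5X_6X_7,\qquad U'=X_8,\qquad wX_iw^{-1}=X_{6-i}.
\]
Since $U$ and $V$ are abelian, $p=e_1e_2e_3$ and $q=e_5e_6e_7$, with the factors in any order. From $e_4w=we_2$ and $we_4=e_2w$ we get
\begin{equation}\label{eq:absorb}
e_4\,pwp=pwp=pwp\,e_4 .
\end{equation}
The subgroup $N=X_2X_3X_4$ is normalised by $w$, and
\begin{equation}\label{eq:PP}
P\cap wPw^{-1}=DN .
\end{equation}
Indeed, let $v_1,\dots,v_4$ be the standard basis of $R^4$. The groups $P$ and $wPw^{-1}$ are the stabilisers of $Rv_1+Rv_2$ and $Rv_2+Rv_3$, and both contain $DN$. If $lu\in LU$ lies in both, then it preserves $Rv_2$, so $l\in DX_4$. Then $u$ preserves $Rv_2+Rv_3$, so $u\in X_2X_3$.

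\subsection{The functors as bimodules}

\begin{proposition}\label{prop:bimodules}
The functors $\pres^G_L\pind_L^G$, $\id$, $\Ad_s$ and $\pind_D^L\Ad_w\pres^L_D$ are isomorphic to the functors of tensor product over $\C[L]$ with $qp\,\C[G]\,pq$, $\mathcal M_1$, $\mathcal M_s$ and $\mathcal M_w$, respectively.
\end{proposition}

\begin{proof}
Lemma \ref{lem:swap} gives $pq\,\C[G]\cong qp\,\C[G]$ as $\C[L]$-$\C[G]$ bimodules, so the first assertion follows from \eqref{eq:ideals}.

An element $l\in L$ can be read off from the diagonal blocks of any matrix in $UlU$, and from the lower left block of any matrix in $UlsU$. Hence $a\mapsto pap$ gives isomorphisms $\C[L]\cong\mathcal M_1$ and $\C[L]s\cong\mathcal M_s$.

For the last assertion we argue as one does over a field (cf.\ \cite[Chapter 5]{DM}). Consider the bimodule map
\begin{equation}\label{eq:middle}
\C[L]e_4\otimes_{\C[D]}\C[D]w\otimes_{\C[D]}e_4\C[L]\longrightarrow\C[G],\qquad a\otimes n\otimes b\longmapsto a\,pnp\,b .
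\end{equation}
Its source is spanned by the tensors $le_4\otimes w\otimes e_4l'$ with $l,l'\in L$. By \eqref{eq:absorb} such a tensor is sent to $p\,lwl'p$, whose support is $Ulwl'U$. So \eqref{eq:middle} is injective provided that this double coset determines the tensor, and by equivariance it is enough to check this when $Ulwl'U=UwU$. In that case $ul=w(l'u')^{-1}w^{-1}$ for some $u,u'\in U$. By \eqref{eq:PP} this element lies in $dN$ for some $d\in D$. Thus $l\in dX_4$ and $l'\in X_4\,w^{-1}d^{-1}w$, and the tensor equals $e_4\otimes w\otimes e_4$, as required.

By Lemma \ref{lem:swap}, the functor $\pind_D^L\Ad_w\pres^L_D$ is represented by
\[
\C[L]e_8e_4\otimes_{\C[D]}\C[D]w\otimes_{\C[D]}e_4e_8\C[L].
\]
Since $\C[D]$ is semisimple, this is a subbimodule of the source of \eqref{eq:middle}. Its generator $e_8e_4\otimes w\otimes e_4e_8$ is sent to $m_w$.
\end{proof}

\section{Injectivity: supports and double cosets}\label{sec:injective}

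In this section we prove the first half of Theorem \ref{thm:Phi}. Order the three representatives by $1<w<s$, and note that every element of $\mathcal M_n$ is supported on $PnP$.

\begin{lemma}\label{lem:test}
For each $n\in\{1,w,s\}$ there is an element $b_n\in pq\,\C[G]\,qp$ which agrees on $PnP$ with a positive multiple of $m_n$, and which vanishes on $Pn'P$ for all $n'<n$.
\end{lemma}

\begin{proof}
Take
\[
b_1=pqp,\qquad b_w=e_3e_2e_1e_8e_7e_6e_5e_4e_3\,w,\qquad b_s=psp=pqs=sqp .
\]
The word defining $b_w$ contains the four subwords
\[
e_3e_2e_1=p,\qquad e_1e_8e_7=wqw^{-1},\qquad e_7e_6e_5=q,\qquad e_5e_4e_3=wpw^{-1}.
\]
Since $e_6w=we_8$, and $e_8$ commutes with $p$ and $q$, we can read it in three ways:
\[
b_w=pq\,e_8e_4e_3w=e_3e_2we_8\,qp=e_8\,p\,e_7w\,p\,e_8 .
\]
Thus all three elements $b_n$ lie in $pq\,\C[G]\cap\C[G]\,qp$, which is $pq\,\C[G]\,qp$ by \eqref{eq:ideals}.

For $g\in G$, the cardinality of the image of the lower left block of $g$, acting on $R^2$, depends only on $PgP$. For $g=1$, $x_7(t)w$ and $s$ this block is $0$, $\diag(1,t)$ and $1$, respectively. So $P$, $PwP$ and $PsP$ are distinct, and $x_7(t)w\notin P\cup PwP$ when $t\neq0$. Expanding $e_7$ in the third expression for $b_w$, we see that $b_w$ agrees with $|R|^{-1}m_w$ on $P\cup PwP$. Similarly $b_1$ agrees with $|V|^{-1}m_1$ on $P$, because $V\cap P=\{1\}$. Finally, $b_s=m_s$.
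\end{proof}

\begin{proof}[Proof of injectivity in Theorem \ref{thm:Phi}]
Let $a=a_1+a_w+a_s$ with $a_n\in\mathcal M_n$, and suppose that $qaq=0$. Since $a=pap$, we have $\langle a,pq\,b\,qp\rangle=\langle qaq,b\rangle=0$ for every $b\in\C[G]$. In particular, $\langle a,lb_nl'\rangle=0$ for all $n$ and all $l,l'\in L$.

If the $a_n$ are not all zero, take the largest $n$ with $a_n\neq0$. By Lemma \ref{lem:test}, $\langle a,lb_nl'\rangle$ is a positive multiple of $\langle a_n,lm_nl'\rangle$. Hence $a_n$ is orthogonal to $\mathcal M_n$, and so to itself, a contradiction.
\end{proof}

\section{Surjectivity: rings of length two}\label{sec:surjective}

In this section we take $R=\O_2$ and prove the second half of Theorem \ref{thm:Phi}. We begin with two lemmas about the kernel $K$ of the reduction map $G\to\Sp_4(\k)$.

\subsection{Characters of the congruence subgroup}

Let $\germ g=\germ{sp}_4(\k)=\germ d\oplus\germ g_1\oplus\dots\oplus\germ g_8$, where $\germ d$ is the diagonal subalgebra and $\germ g_i=\k\xi_i$. We write $y_i$ for the component in $\germ g_i$ of an element $y\in\germ g$, and we put
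\[
\germ u=\germ g_1+\germ g_2+\germ g_3,\qquad \germ l=\germ d+\germ g_4+\germ g_8,\qquad \germ v=\germ g_5+\germ g_6+\germ g_7 .
\]
The group $G$ acts on $\germ g$ by conjugation modulo $\pi$, written $g\cdot y$. For $z=\diag(x,-x^{\tp})\in\germ l$ we have
\begin{equation}\label{eq:Uaction}
\begin{bmatrix}1&m\\0&1\end{bmatrix}\cdot z=z-\begin{bmatrix}0&xm+mx^{\tp}\\0&0\end{bmatrix}\ \in\ z+\germ u .
\end{equation}
For $h\in\germ d$ we have $x_i(t)\cdot h=h-t\alpha_i(h)\xi_i$. If $\alpha_i(h)=0$ then $h+y_i$ is a Jordan decomposition. It follows that
\begin{equation}\label{eq:Jordan}
h+y_i\text{ is diagonalisable}\iff h+y_i\in X_i\cdot h\iff \alpha_i(h)\neq0\text{ or }y_i=0 .
\end{equation}

The map $x\mapsto1+\pi x$ identifies the additive group of $\germ g$ with $K$. The trace form on $\germ g$ pairs $\germ d$ with itself and $\germ g_i$ with $\germ g_{i+4}$, and it is nondegenerate because $2\neq0$ in $\k$. Fixing a nontrivial character $\zeta$ of $\k$, we can therefore list the characters of $K$ as
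\[
\phi_y(1+\pi x)=\zeta(\trace(xy)),\qquad y\in\germ g .
\]
Let $f_y\in\C[K]$ be the self-adjoint idempotent belonging to $\phi_y$. The $f_y$ form a basis of $\C[K]$, and $gf_yg^{-1}=f_{g\cdot y}$ for $g\in G$. For $z\in\germ l$, let $f_z^L\in\C[K\cap L]$ be the idempotent belonging to the restriction of $\phi_z$. Since $\germ l$ and $\germ u+\germ v$ are each other's orthogonal complements,
\begin{equation}\label{eq:sums}
f_z^L=\sum_{y\in z+\germ u+\germ v}f_y\qquad\text{and}\qquad e_{K\cap V}\,e_{K\cap U}=\sum_{y\in\germ l}f_y .
\end{equation}

\begin{lemma}\label{lem:support}
If $y\notin U\cdot\germ l$ then $qpf_y=0=f_y\,pq$. If $z\in\germ l$ has stabiliser $U(z)$ in $U$, then $qpf_z$ is a scalar multiple of $q\,e_{U(z)}f_z$.
\end{lemma}

\begin{proof}
Writing $qp=q\,e_{K\cap V}e_{K\cap U}\,p$ and using \eqref{eq:sums}, we find
\[
|U|\,qpf_y=\sum_{u\in U}q\,e_{K\cap V}e_{K\cap U}f_{u\cdot y}\,u=\sum_{u\in U,\ u\cdot y\in\germ l}q\,uf_y .
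\]
The last sum is empty if $y\notin U\cdot\germ l$, and by \eqref{eq:Uaction} it runs over $U(y)$ if $y\in\germ l$. The element $f_y\,pq$ is the adjoint of $qpf_y$.
\end{proof}

The next lemma rests on the computation that gives the quadratic relation in a Hecke algebra of rank one. It uses the identity
\begin{equation}\label{eq:SL2}
\begin{bmatrix}1&0\\-t^{-1}&1\end{bmatrix}\begin{bmatrix}1&t\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-t^{-1}&1\end{bmatrix}
=\begin{bmatrix}0&t\\-t^{-1}&0\end{bmatrix}
=\begin{bmatrix}1&t\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-t^{-1}&1\end{bmatrix}\begin{bmatrix}1&t\\0&1\end{bmatrix},
\end{equation}
valid for $t\in R^\times$.

\begin{lemma}\label{lem:rank-one}
For all $h,h'\in\germ d$ we have $f_h^L\,pwp\,f_{h'}^L\in\mathcal M_w$.
\end{lemma}

\begin{proof}
Put $e=e_{K\cap X_8}$, so that
\[
|R|\,e_4e_8e_4=|\k|\,e_4ee_4+\sum_{t\in R^\times}e_4x_8(t)e_4 .
\]
By \eqref{eq:SL2}, each term of the sum equals $e_4ne_4=e_4e_8n$ for some $n\in L$ that interchanges $X_4$ and $X_8$. So $e_4ee_4$ lies in $e_4e_8\C[L]$, and by Lemma \ref{lem:swap} so does $e_4e$. Taking adjoints gives $ee_4\in\C[L]e_8e_4$. By \eqref{eq:absorb} it follows that
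\[
e\,pwp\,e=ee_4\,pwp\,e_4e\in\C[L]\,e_8\,pwp\,e_8\,\C[L]=\mathcal M_w .
\]
Finally, $f_h^L=f_h^Le$ and $f_{h'}^L=ef_{h'}^L$, because $\phi_h$ and $\phi_{h'}$ are trivial on $K\cap X_8$.
\end{proof}

\subsection{Proof of surjectivity in Theorem \ref{thm:Phi}}

By the Bruhat decomposition \cite[Chapter 1]{DM}, $\Sp_4(\k)$ is the union of the double cosets of $1$, $w$ and $s$ with respect to its Siegel parabolic subgroup, which is the image of $P$. Moreover $PKsP=PsP$, since $K=(K\cap P)(K\cap V)$ and $Vs=sU$. Thus
\[
G=PK\cup PKwP\cup PsP .
\]
For $g=lu\in LU$ we have $qp\,g=l\,qp$ and $g\,pq=pq\,l$. The bimodule $qp\,\C[G]\,pq$ is therefore generated by $qm_sq$ together with the elements
\[
\beta(y)=qp\,f_y\,pq\qquad\text{and}\qquad\gamma(y)=qp\,f_yw\,pq=qp\,wf_{w^{-1}\cdot y}\,pq\qquad(y\in\germ g).
\]
We must show that $\beta(y)$ and $\gamma(y)$ lie in the image of $\Phi$.

The function $\beta$ is constant on $U$-orbits, and by Lemma \ref{lem:support} it vanishes outside $U\cdot\germ l$. For $z\in\germ l$, equations \eqref{eq:sums} and \eqref{eq:Uaction} now give
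\[
q\,(f_z^Lp)\,q=\sum_{y\in z+\germ u+\germ v}\beta(y)=|U\cdot z|\,\beta(z).
\]
So every $\beta(y)$ lies in $\Phi(\mathcal M_1)$.

Suppose next that $\gamma(y)\neq0$. By Lemma \ref{lem:support}, both $y$ and $w^{-1}\cdot y$ lie in $U\cdot\germ l\subseteq\germ l+\germ u$. In view of \eqref{eq:Uaction}, this means that for some $h\in\germ d$,
\begin{equation}\label{eq:shape}
y=h+y_2+y_3+y_4,\qquad y\in U\cdot(h+y_4),\qquad y\in wUw^{-1}\cdot(h+y_2).
\end{equation}
If $g\in N$ then $g$ and $w^{-1}gw$ both lie in $P$, so $\gamma(g\cdot y)\in L\gamma(y)L$. We are therefore free to replace $y$ by an $N$-conjugate. There are two cases.

\medskip
\noindent\textbf{Case 1: $y$ is diagonalisable.}
Then so are $h+y_4$ and $h+y_2$, by \eqref{eq:shape}. Since $N$ acts trivially on $(\germ g_2+\germ g_3+\germ g_4)/\germ g_3$, we can use \eqref{eq:Jordan} to remove $y_4$, then $y_2$, and then $y_3$, conjugating by $X_4$, $X_2$ and $X_3$ in turn. So we may assume that $y=h$.

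By \eqref{eq:sums}, the element $q\,(f_h^L\,pwp\,f^L_{w^{-1}\cdot h})\,q$ is the sum of the $\gamma(y')$ over all $y'\in h+\germ g_1+\germ g_3+\germ g_5+\germ g_7$. If such a term is nonzero, then \eqref{eq:shape} shows that $y'=h+y'_3$ and that $y'$ is diagonalisable, so $y'\in X_3\cdot h$. The function $\gamma$ is constant on $X_3\cdot h$, because $X_3\subseteq U\cap wUw^{-1}$. Hence
\[
q\,(f_h^L\,pwp\,f^L_{w^{-1}\cdot h})\,q=|X_3\cdot h|\,\gamma(h),
\]
and Lemma \ref{lem:rank-one} gives $\gamma(h)\in\Phi(\mathcal M_w)$.

\medskip
\noindent\textbf{Case 2: $y$ is not diagonalisable.}
By \eqref{eq:shape} and \eqref{eq:Jordan}, $y_2$ and $y_4$ are nonzero and $\alpha_2(h)=\alpha_4(h)=0$. As $2\neq0$ in $\k$, this forces $h=0$. Put $z=y_4$. Since $y\in U\cdot z$ and $X_2X_3\subseteq N$, we may assume that $y=x_1(t)\cdot z$, and then $t$ is a unit because $y_2\neq0$.

Applying \eqref{eq:SL2} in the first and third coordinates, we get $x_1(t)\,v\,x_1(t)=wd$, where $v=x_5(-t^{-1})$ and $d\in D$. Since $f_y\,x_1(t)=x_1(t)f_z$ and $x_1(t)\in U$, it follows that
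\[
\gamma(y)\,d=qp\,f_y\,x_1(t)\,v\,x_1(t)\,pq=qp\,f_z\,v\,pq .
\]
It remains to remove $v$. The upper left block $x$ of $z$ is a nonzero multiple of $\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$, so the matrix $xm+mx^{\tp}$ in \eqref{eq:Uaction} is the same multiple of $\left[\begin{smallmatrix}0&m_{11}\\m_{11}&2m_{12}\end{smallmatrix}\right]$. Thus $U(z)=X_3(K\cap U)$. We have $e_{K\cap U}f_z=f_z$, so Lemma \ref{lem:support} shows that $qpf_z$ is a multiple of $qe_3f_z$. Now $\xi_5$ commutes with $\xi_3$ and $\xi_4$, so $v$ commutes with $e_3$ and $f_z$. Also $qv=q$, since $v\in V$. Therefore $qpf_zv=qpf_z$, and
\[
\gamma(y)=\beta(z)\,d^{-1}\in\Phi(\mathcal M_1).
\]

All of the generators thus lie in the image of $\Phi$. This proves Theorem \ref{thm:Phi}, and Theorem \ref{thm:Mackey} follows by Proposition \ref{prop:bimodules}.\hfill\qed

\end{document}
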